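# Stackelberg-Pareto Synthesis: A Complete Classification and Sharper Time Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Stackelberg-Pareto game, Player 0 commits to a strategy and Player 1, who has $t$ objectives, answers with a play whose payoff is Pareto-optimal. The synthesis problem asks whether Player 0 can make all such answers satisfy his own objective. Bruyère, Fievet, Raskin and Tamines studied nine kinds of objectives. They showed that the problem is fixed-parameter tractable and, for seven kinds, NEXPTIME-complete. We strengthen these results in three ways. First, we determine the complexity for every ω-regular kind of objective: the problem is in P or is complete for NP, EXPTIME or NEXPTIME. Second, for reachability, safety and co-Büchi objectives, we show that nondeterministic time $2^t n^{O(1)}$ suffices on inputs of size $n$. Unconditionally, the factor $2^t$ cannot be divided by any superpolynomial function of $t$. Third, we give a deterministic algorithm running in time $(3+o(1))^M n^{O(1)}$, where $M=\binom{t-1}{\lfloor (t-1)/2\rfloor}$ is about half the width of the lattice of payoffs. A base below 2 would beat exhaustive search for circuit satisfiability.

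## 1 Introduction

Reactive synthesis is usually cast as a game on a graph between a system and a hostile environment. Real environments pursue goals of their own, and a system that takes them into account can meet specifications that are out of reach against an adversary. Stackelberg-Pareto games, introduced by Bruyère, Raskin and Tamines [7], model this situation. Player 0 announces a strategy. Player 1 has $t$ objectives and picks a consistent play whose vector of satisfied objectives is Pareto-optimal. The *Stackelberg-Pareto Synthesis problem* (SPS problem) asks for a strategy under which all these plays satisfy the objective of Player 0.

Bruyère, Fievet, Raskin and Tamines [6] proved the problem NEXPTIME-complete for reachability, safety, Boolean Büchi, parity, Muller, Streett and Rabin objectives, and NP-complete for Büchi objectives. They left the co-Büchi case between NP and NEXPTIME. Their fixed-parameter algorithms have a factor $2^{O(2^t)}$, and their nondeterministic algorithm is exponential in the number of vertices. Two questions remain. Which property of the objectives decides the complexity class? How exactly does the cost depend on $t$?

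**Contributions.** Throughout, $n$ is the size of the input.

First, we classify the problem over all ω-regular kinds of objectives (Theorems 14 and 17, see Table 1). A kind is a fixed ω-regular language $L$, and each objective asks that its own colouring of the play belong to $L$. Roughly, $L$ is *recurrent* if it only asks that certain factors occur infinitely often, and *local* if these factors have bounded length (Definition 5). The classification explains the Büchi exception and settles the co-Büchi case. It also reveals an EXPTIME-complete case that none of the nine kinds exhibits.

*Table 1. The SPS problem for a fixed ω-regular language $L$.*

| Language $L$ | Examples | Complexity |
|---|---|---|
| determined by the first two letters | | in P |
| any other local language | Büchi | NP-complete |
| recurrent, not local | infinitely many factors in $ab^*a$, over $\{a,b,c\}$ | EXPTIME-complete |
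| not recurrent | reachability, safety, co-Büchi | NEXPTIME-complete |

Second, we turn NEXPTIME-completeness into a tight time bound that needs no hypothesis. For reachability, safety and co-Büchi objectives, the problem can be solved in nondeterministic time $2^t n^{O(1)}$, and it cannot be solved in nondeterministic time $2^t\,t^{-\omega(1)}\,n^{O(1)}$. The lower bound holds for every non-recurrent $L$, and for all nine kinds of [6] except Büchi. It comes from simulating $2^k$ steps of a nondeterministic machine with only $k+O(\log k)$ objectives.

Third, we improve the fixed-parameter algorithm. Let
$$N=\binom{t}{\lfloor t/2\rfloor},\qquad M=\binom{t-1}{\lfloor (t-1)/2\rfloor}=\left(\tfrac12+o(1)\right)N=\Theta\!\left(2^t/\sqrt t\right).$$
For every $L$ we solve the problem in time $(3+o(1))^M n^{O(1)}$ (Theorem 8). Running through all antichains of payoffs and all their subsets takes at least $3^N$ steps, and our bound is essentially the square root of this. A base below 2 would improve on exhaustive search for circuit satisfiability. A base below 3 would speed up batches of Set Cover instances (Theorem 12). We do not close the gap between 2 and 3 under a standard hypothesis.

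**Related Work.** Rational synthesis with Nash equilibria goes back to [12], and its complexity is studied in [11]. The Pareto model has been extended to quantitative reachability [5] and to verification [8]. From [6] we take the use of witnesses and punishing strategies, the merging of witnesses for Büchi objectives, and the principle of the reductions from Set Cover.

Our algorithm uses the Steiner tree recurrence with fast subset convolution [4]. Its analysis follows the plan by which Ilinca and Kahn [14], using a method of Sapozhenko, counted the maximal antichains of the Boolean lattice. Lemma 10 is a weighted relative of the bounds on induced matchings in [1]. The lower bounds use slice functions [3], checking of computations by sorting [13], routing as in [22], and superimposed codes [15]. The patterns of Section 3.2 are inspired by Landweber's characterization of deterministic Büchi languages [17] and by shifts of finite type [18].

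The Exponential Time Hypothesis [20] and the Set Cover Conjecture [10, 16] have recently been refuted, and we use neither. The new algorithms concern short clauses and small sets. Beating exhaustive search for formulas with clauses of unbounded width remains open [19].

**Structure.** Section 2 fixes the definitions, and Section 3 establishes properties of payoffs and of objectives. Section 4 treats fixed-parameter complexity. Sections 5 and 6 prove the membership and hardness results. Section 7 concludes.

## 2 Preliminaries and Stackelberg-Pareto Synthesis Problem

**Arenas and strategies.** An *arena* $G=(V,V_0,V_1,E,v_0)$ is a finite directed graph without dead ends, with an initial vertex $v_0$ and a partition of $V$ between the two players. A *play* is an infinite path from $v_0$, and a *history* is a finite one. A *strategy* of Player 0 selects a successor after each history ending in $V_0$. It is *positional* if the selection depends only on the last vertex. A play is *consistent* with a strategy if it follows its selections. A *sink* is a vertex that is its own only successor.

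**Objectives.** An *objective* is a set of plays. For $L\subseteq\Sigma^\omega$, an *$L$-objective* is given by a colouring $V\to\Sigma$ and consists of the plays whose sequence of colours is in $L$. Over $\Sigma=\{0,1\}$, the languages $\Sigma^*1\Sigma^\omega$, $0^\omega$, $(\Sigma^*1)^\omega$ and $\Sigma^*0^\omega$ give reachability, safety, Büchi and co-Büchi objectives.

A *Boolean Büchi* objective is a Boolean formula whose atoms state that given sets of vertices are visited infinitely often. Parity, Muller, Streett and Rabin objectives translate into such formulas in polynomial time, with one set per priority or two per pair [6]. Each of these five kinds includes co-Büchi objectives.

**Theorem 1** ([6], Section 3.2 of the arXiv version). *The winning region of a zero-sum game whose objective is a Boolean Büchi formula $\phi$ over $m$ sets can be computed in time $m^{O(m)}(|V|+|\phi|)^{O(1)}$.*

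**The problem.** An *SP game* consists of an arena and objectives $\Omega_0,\Omega_1,\dots,\Omega_t$. It is an *$L$-game* if all of them are $L$-objectives. The *payoff* of a play is the vector $p\in\{0,1\}^t$ indicating which of $\Omega_1,\dots,\Omega_t$ it satisfies. Payoffs are ordered componentwise. A play is *won* if it satisfies $\Omega_0$ and *lost* otherwise. Its *extended payoff* is $(1,p)$ or $(0,p)$ accordingly.

A strategy of Player 0 is a *solution* if every consistent play whose payoff is maximal among the consistent plays is won. The SPS problem asks whether a solution exists.

**Extended arenas.** Storing information about the history in the vertices changes neither plays nor strategies. For reachability and safety, the *extended arena* stores the extended payoff of the history. For a general $L$, it stores the states of $t+1$ copies of a deterministic parity automaton for $L$. In both cases the arena grows by a factor $2^{O(t)}$, and we obtain a Boolean Büchi game with $O(t)$ sets in total.

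Running times refer to random-access machines. For nondeterministic time, passing to multitape Turing machines costs only a polylogarithmic factor [13].

## 3 Useful Properties about Payoffs and Objectives

### 3.1 Feasible Sets of Payoffs

For a set $P$ of payoffs, let $\partial P$ be the set of payoffs strictly below some element of $P$. Let $\Omega_P$ be the set of plays that are won or have their payoff in $\partial P$.

We call $P$ *feasible* if Player 0 has a strategy such that every consistent play is in $\Omega_P$ and, for each $p\in P$, some consistent play has extended payoff $(1,p)$. We call $P$ *irredundant* if each $p\in P$ has a *private* payoff, that is, some $q<p$ outside $\partial(P\setminus\{p\})$.

**Lemma 2.** *A solution exists if and only if some set is feasible, if and only if some irredundant set is feasible.*

*Proof.* Under a strategy showing that $P$ is feasible, every lost play is strictly dominated by a consistent play. This strategy is thus a solution. Conversely, take a solution and let $P^*$ be the set of maximal payoffs of its consistent plays. Every lost consistent play has its payoff in $\partial P^*$. A minimal $P\subseteq P^*$ with $\partial P=\partial P^*$ is feasible and irredundant. ∎

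A game is *prefix-independent* if the extended payoff of a path is determined by any of its suffixes. In such a game, let $Z_P$ be the set of vertices from which Player 0 can force $\Omega_P$. Player 1 has no move leaving $Z_P$, and plays consistent with a strategy that forces $\Omega_P$ stay in $Z_P$.

**Lemma 3.** *In a prefix-independent game, $P$ is feasible if and only if $v_0\in Z_P$ and there are plays $(\rho_p)_{p\in P}$, called witnesses, such that*

- *(a) $\rho_p$ stays in $Z_P$ and has extended payoff $(1,p)$;*
- *(b) the longest common prefix of any two witnesses ends in $V_1$.*

*Proof.* If $P$ is feasible, the plays in the definition satisfy (a) and (b). Conversely, Player 0 follows the witnesses as long as the history is a prefix of one of them, which is unambiguous by (b). The first step away from them is made by Player 1, so it leads to a vertex of $Z_P$. Player 0 then forces $\Omega_P$. If $P$ is empty, he does so from the start. ∎

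**Lemma 4.** *In a Boolean Büchi game, the witnesses of a nonempty feasible set $P$ can be chosen to form a tree with fewer than $2|P|$ pieces. Each piece is a simple path, possibly followed by a closed walk repeated forever, whose length is at most the square of its number of distinct vertices.*

*Proof.* Cut the tree of witnesses just after each branching node. Replace each finite piece by a simple path with the same ends, using only its vertices. In each infinite piece, take a simple path to a vertex visited infinitely often, followed by a shortest closed walk through exactly the vertices visited infinitely often. Conditions (a) and (b) are preserved. ∎

### 3.2 Recurrent and Local Languages

**Definition 5.** A language $L$ is *recurrent* if there are $\ell\ge1$ and, for each $x\in\Sigma^\ell$, a finite family $\mathcal J_x$ of sets of finite words with the following property. We have $xw\in L$ if and only if, for every $J\in\mathcal J_x$, a word of $J$ starts in $w$ at infinitely many positions divisible by $\ell$. The language is *local* if all the sets $J$ can be chosen finite.

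The Büchi language is local. Membership in a recurrent language is unaffected by changing one late letter, which excludes reachability and safety. A recurrent language that contains $0^\omega$ also contains a word with infinitely many 1s, which excludes co-Büchi. The third example of Table 1 is recurrent. It is not local, because bounded factors cannot separate $(ab^jcb^j)^\omega$ from $(ab^jab^jcb^jcb^j)^\omega$ when $j+1$ is a large multiple of $\ell$.

**Definition 6.** The following *patterns* consist of words of a common length $\pi\geq1$, called *blocks*.

- A *memory pattern* is given by $x,e,a_0,a_1,z$ such that, for all $j\ge1$, we have $xe^ja_bz^\omega\in L$ if and only if $b=1$.
- A *co-Büchi pattern* is given by $x,a_0,a_1$ such that $xa_{b_1}a_{b_2}\cdots\in L$ if and only if all but finitely many $b_j$ equal 1.
- A *register pattern* is given by $x,e,a_0,a_1,b_0,b_1,z_0,z_1$. Call $a_se^jb_{s'}$, with $j\ge1$, a *segment of type* $(s,s')$. We require the following for every finite sequence $u$ of blocks and every infinite concatenation $w$ of segments:
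  - $xuz_0^\omega\notin L$ and $xuz_1^\omega\in L$;
  - $xuw\notin L$ if all segments of $w$ have type $(0,0)$ or $(1,1)$;
  - $xuw\in L$ if infinitely many segments of $w$ have type $(0,1)$.

With $\pi=1$, reachability and safety have a memory pattern, and co-Büchi has a co-Büchi pattern.

**Lemma 7.** *An ω-regular language with no memory pattern and no co-Büchi pattern is recurrent. If it has no register pattern either, it is local.*

*Proof.* There is a morphism $\eta$ from $\Sigma^+$ to a finite semigroup such that membership of $u_1u_2\cdots$ in $L$ depends only on $\eta(u_1),\eta(u_2),\dots$ (see [21]). Choose $\pi$ with $\eta(\Sigma^\pi)=\eta(\Sigma^{2\pi})$, and call this set $T$. It is a semigroup, and each of its elements is the image of a block of length $\pi$. We identify blocks with their images. Write $T^1$ for $T$ with an identity added, and say that $s$ *divides* $s'$ if $s'\in T^1sT^1$.

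By Ramsey's theorem, every infinite sequence of blocks can be grouped as $s\,g\,g\,g\cdots$ with $g$ idempotent. The cuts can be chosen in any prescribed infinite set of positions.

Let $k=|T|+1$. A sequence of at least $k$ blocks has two nonempty prefixes with the same product. Its product can therefore be written
$$x'ex''\qquad\text{with }x'\in T,\ x''\in T^1,\ e\in T\text{ idempotent}.\tag{1}$$

*Accepting elements.* Fix the product $x$ of the first $k$ blocks of a word, and write it as in (1). For $y\in T^1$ and $z\in T$ we have $xyz^\omega=x'e(x''yz)z^\omega$. Since there is no memory pattern, membership of this word in $L$ does not depend on $y$. Call $z$ *accepting* if it belongs to $L$. Then $z$ is accepting if and only if its powers are, and $zz'$ is accepting if and only if $z'z$ is.

For idempotents, write $f\le g$ if $fg=gf=f$. If $g$ is accepting and $f\le g$, then $f$ is accepting, since otherwise $x$, $a_0=f$, $a_1=g$ would be a co-Büchi pattern. It follows that
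$$\text{every element divisible by an accepting idempotent is accepting.}\tag{2}$$
Indeed, $ygy'=(yg)(gy')$ is accepting if and only if $gy'yg$ is, and the idempotent power of the latter is at most $g$.

*The language is recurrent.* Let $J$ be the set of sequences of blocks whose product is an accepting idempotent. We claim that $xw\in L$ if and only if a word of $J$ starts at infinitely many block positions of $w$. If $xw\in L$, a Ramsey grouping provides these occurrences. Conversely, take a Ramsey grouping in which each group $g$ contains an occurrence, and apply (2).

This is Definition 5 with $\ell=k\pi$, once we allow the words of $J$ to be preceded by fewer than $k$ arbitrary blocks.

*The language is local.* Call $f$ *minimal* if it is minimal among the non-accepting idempotents. We claim that $xw\notin L$ if and only if, for some minimal $f$, all block factors of some suffix of $w$ divide $f$. If $xw\notin L$, take a Ramsey grouping $sgg\cdots$ and a minimal $f\le g$. Conversely, a Ramsey grouping of the suffix gives an idempotent that divides $f$. By (2), it is not accepting.

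Suppose that, for all $x$ and all minimal $f$, every sequence of blocks not dividing $f$ has a factor of at most $k+2$ blocks not dividing $f$. Let $J_f$ be the finite set of these short non-divisors. Then $xw\in L$ if and only if, for every minimal $f$, words of $J_f$ occur infinitely often in $w$. Aligning positions as before, we find that $L$ is local.

Otherwise, take a shortest counterexample. It has more than $k+2$ blocks, and its proper factors divide $f$. Applying (1) to the blocks strictly between the first and the last, we write its product as $aeb$. Here $e$ is idempotent, $ae$ and $eb$ divide $f$, and $aeb$ does not. Write $f=y\,ae\,y_1=y_2\,eb\,y'$ and put
$$a_0=fya,\quad b_0=y_1f,\quad a_1=fy_2,\quad b_1=by'f,\quad z_0=f,\quad z_1=a_0eb_1.$$
Segments of types $(0,0)$ and $(1,1)$ have product $f$, which is not accepting. Now let a concatenation contain infinitely many segments of type $(0,1)$. Take a Ramsey grouping that cuts between segments and has such a segment in each group. Its idempotent $g$ satisfies $g\le f$. Moreover $g\ne f$, because $aeb$ divides $g$. By minimality, $g$ is accepting. We have found a register pattern, a contradiction. ∎

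## 4 Fixed-Parameter Complexity

This section proves the following theorem and then discusses how far it can be improved.

**Theorem 8.** *For every ω-regular $L$, the SPS problem for $L$-games can be solved in time $(3+o(1))^Mn^{O(1)}$. For Boolean Büchi, parity, Muller, Streett or Rabin objectives with $m>t$ sets in total, it can be solved in time $(3+o(1))^Mm^{O(m)}n^{O(1)}$.*

The algorithm tests every irredundant set for feasibility. We bound the cost of one test, and then the sum of these costs.

### 4.1 Testing Feasibility

**Proposition 9.** *In a Boolean Büchi game with $m>t$ sets in total, feasibility of $P$ can be decided in time $2^{|P|}m^{O(m)}n^{O(1)}$.*

*Proof.* Replace the edges leaving each vertex $v$ by a binary tree of copies of $v$, with the same owner and in the same sets. Each vertex now has at most two successors. The objective $\Omega_P$ has a formula of size $2^tn^{O(1)}$, so Theorem 1 computes $Z_P$.

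For $v\in Z_P$ and nonempty $W\subseteq P$, let $F(v,W)$ state that there are paths $(\rho_p)_{p\in W}$ from $v$ satisfying (a) and (b) of Lemma 3. For singletons this is a one-player game on $Z_P$, which Theorem 1 solves.

For $|W|\ge2$, consider the first point where the paths separate. We see that $F(v,W)$ holds if and only if the following exist:

- a path inside $Z_P$ from $v$ to some $u\in V_1$ with two distinct successors $u',u''$;
- a partition of $W$ into nonempty sets $W',W''$ such that $F(u',W')$ and $F(u'',W'')$ hold.

We proceed by increasing $|W|$. Given $\alpha,\beta:2^P\to\{0,1\}$, all the sums $\sum_{W'\subseteq W}\alpha(W')\beta(W\setminus W')$ can be computed in total time $2^{|P|}|P|^{O(1)}$ [4]. We do this once for each $u$ and each cardinality, and run one graph search for each $W$. By Lemma 3, $P$ is feasible if and only if $v_0\in Z_P$ and either $P=\emptyset$ or $F(v_0,P)$ holds. ∎

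### 4.2 Counting Irredundant Sets

A matching is *induced* if no edge of the graph joins two different edges of the matching. For a graph $H$, let $I(H)=\sum_\mu2^{|\mu|}$, where $\mu$ ranges over the induced matchings of $H$, including the empty one.

**Lemma 10.** *If $H$ is triangle-free and has $\nu$ vertices, then $I(H)\le3^{\nu/2}$.*

*Proof.* We use induction on $\nu$. Since $I$ is multiplicative over components, assume that $H$ is connected. The cases $\nu\le2$ are immediate. For a vertex $v$ and a neighbour $u$, let $H_{uv}$ be obtained by deleting $u$, $v$ and all their neighbours. This deletes exactly $\deg u+\deg v$ vertices, as there is no triangle. We have
$$I(H)=I(H-v)+2\sum_{u\sim v}I(H_{uv}).\tag{3}$$
By induction, it suffices to find $v$ such that $2\sum_{u\sim v}3^{-(\deg u+\deg v)/2}\le1-3^{-1/2}=0.422\ldots$

Let $d$ be the minimum degree, and take $v$ of degree $d$.

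- If $d=1$, the left side is at most $2\cdot3^{-3/2}<0.39$.
- If $d\ge3$, it is at most $2d\,3^{-d}\le2/9$.
- If $d=2$ and $H$ is not a cycle, choose $v$ with a neighbour of degree at least 3. The left side is at most $2(3^{-2}+3^{-5/2})<0.36$.

It remains to treat a cycle with $\nu\ge4$ vertices. Let $I_j$ be the value of $I$ on a path with $j$ vertices. Applying (3) twice gives
$$I(H)=I_{\nu-1}+4I_{\nu-4}=I_{\nu-2}+6I_{\nu-4}\le\left(\tfrac13+\tfrac69\right)3^{\nu/2}.\qquad∎$$

**Proposition 11.** *Summing over the irredundant sets $P\subseteq\{0,1\}^t$, we have $\sum_P2^{|P|}=3^{(1+o(1))M}$.*

*Proof.* Let $c_1,\dots,c_M$ be the vectors of $\{0,1\}^{t-1}$ with $\lfloor(t-1)/2\rfloor$ ones. Every set of payoffs of the form $(c_j,1)$ is irredundant, with private payoffs $(c_j,0)$. So the sum is at least $3^M$.

*From irredundant sets to edges.* Call two edges of the hypercube *unrelated* if no end of one is equal or comparable to an end of the other. For $C\subseteq\{0,1\}^t$, let $U(C)=\sum_\mu2^{|\mu|}$, where $\mu$ ranges over the sets of pairwise unrelated edges with both ends in $C$.

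Let $P$ be irredundant. If $q$ is private to $p$, so is every $q'$ with $q\le q'<p$. We can thus choose a private payoff $q_p$ adjacent to $p$.

The edges $\{q_p,p\}$ are pairwise unrelated. Otherwise we would have $q_p\le p'$ for some distinct $p,p'\in P$. Strict inequality contradicts the privacy of $q_p$. Equality gives $q_{p'}<p$, which contradicts the privacy of $q_{p'}$. Since $P$ is the set of upper ends of these edges, the sum is at most $U(\{0,1\}^t)$.

*Sparse sets.* Assume that $t$ is large, and let $\Delta=\lceil t^{3/4}\rceil$. Call $C$ *sparse* if each of its elements is comparable to fewer than $\Delta$ others. We claim that sparse sets have size at most some $N'=(1+o(1))N$.

Write $|x|$ for the number of ones of $x$. Discard the $o(N)$ vectors with $|x|\notin[t/3,2t/3]$, and let $C'$ be the rest of $C$. A uniformly random maximal chain contains a given $x\in C'$ with probability at least $1/N$. Conditioned on this, it contains a given $y>x$ of $C'$ with probability $1/\binom{t-|x|}{|y|-|x|}\le3/t$. Hence $x$ is the largest element of $C'$ on the chain with probability at least $(1-3\Delta/t)/N$. These events are disjoint, so $|C'|\le N/(1-3\Delta/t)$, which proves the claim.

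Pairwise unrelated edges form an induced matching, and the hypercube is triangle-free. Lemma 10 thus gives $U(C)\le3^{N'/2}$ for sparse $C$.

*Arbitrary sets.* Let $\delta=2\log_2t/\Delta$. Then $\delta\le1$, so $(1+\delta)^\Delta\ge t^2$ and $2t(1+\delta)^{-\Delta}\le\delta$. We show by induction on $|C|$ that
$$U(C)\le(1+\delta)^{|C|}\,3^{N'/2}.$$
If $C$ is not sparse, take $x\in C$ comparable to at least $\Delta$ other elements. Let $C''$ be the set of elements of $C$ incomparable with $x$. Either $\mu$ avoids $x$, or it contains one of the at most $t$ edges at $x$ and its other edges lie in $C''$. Therefore
$$U(C)\le U(C\setminus\{x\})+2t\,U(C'')\le(1+\delta)^{|C|-1}\left(1+2t(1+\delta)^{-\Delta}\right)3^{N'/2},$$
which completes the induction. Finally, $\delta2^t=O(Nt^{-1/4}\log t)=o(M)$ and $N\le2M$. ∎

*Proof of Theorem 8.* Subsets of irredundant sets are irredundant. Backtracking therefore lists all irredundant sets in time $2^{O(t)}$ each. By Lemma 2, it suffices to test each of them. Propositions 9 and 11 give the bound for Boolean Büchi games. For $L$-games we use the extended arena, where $m=O(t)$ and the overhead $t^{O(t)}$ is $2^{o(M)}$. ∎

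### 4.3 Limits on the Base

An instance of *Batch Set Cover* consists of integers $h,\kappa\ge1$ and a circuit that maps each $x\in\{0,1\}^a$ to subsets $S_1(x),\dots,S_s(x)$ of $[h]=\{1,\dots,h\}$, where $\kappa\le s$. The question is whether, for some $x$, at most $\kappa$ of these sets cover $[h]$. Solving the $2^a$ instances separately by dynamic programming takes time $2^{a+h}$, up to a polynomial factor.

**Theorem 12.** *Fix one of the nine kinds of objectives and $\varepsilon>0$. There is $\varepsilon'>0$ such that the following hold, up to factors polynomial in the input size.*

1. *If the SPS problem can be solved in time $(2-\varepsilon)^M$, then satisfiability of circuits with $a$ inputs can be decided in time $(2-\varepsilon')^a$.*
2. *If it can be solved in time $(3-\varepsilon)^M$, then, for infinitely many $h$, Batch Set Cover with $a=2h$ can be solved in time $(8-\varepsilon')^h$.*

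**Lemma 13.** *If $h<M$ and $2^a\le\binom Mh$, then Batch Set Cover reduces to the SPS problem with $t$ objectives, in time polynomial in $M$ and the input size.*

*Proof.* For an $h$-element set $Y\subseteq[M]$, let $x(Y)$ be its lexicographic rank modulo $2^a$. This map is onto $\{0,1\}^a$ and has a circuit of polynomial size.

For $i\in[s]$ and $j\in[M]$, we build a monotone circuit $C_{i,j}$ that reads a set $Y\subseteq[M]$. It rejects if $|Y|<h$. If $|Y|=h$, it accepts exactly when $j\in Y$ and the position of $j$ in $Y$ belongs to $S_i(x(Y))$. To obtain it, start from an ordinary circuit and push the negations to the inputs. Replace each test $j'\notin Y$ by the threshold $|Y\setminus\{j'\}|\ge h$, as in [3], and take the conjunction with $|Y|\ge h$.

The arena is acyclic apart from sinks $w_j$ and $z_j$ for $j\in[M]$. Plays ending in them have extended payoffs $(1,(c_j,1))$ and $(0,(c_j,0))$ respectively, with $c_j$ as in Proposition 11. All nine kinds of objectives can express this. A strategy is a solution if and only if it allows $w_j$ to be reached whenever it allows $z_j$ to be reached.

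Each $C_{i,j}$ is part of the arena. Player 0 owns its ∨-gates, Player 1 owns its ∧-gates, and input $j'$ is the sink $z_{j'}$. From the output gate, Player 0 can force the play into $\{z_{j'}:j'\in Y\}$ if and only if the circuit accepts $Y$.

The game has $h$ stages. Player 0 keeps a current index $i\in[s]$, which he may choose at most $\kappa$ times in all. The index and both counters are stored in the arena. At each stage he announces some $j\in[M]$. Player 1 then moves to $w_j$, to the output of $C_{i,j}$, or to the next stage if there is one.

Let $Y$ be the set of values announced by a strategy, so that $|Y|\le h$. The strategy can be completed to a solution if and only if the $h$ circuits selected all accept $Y$. In that case $|Y|=h$, and the chosen indices give a cover for $x(Y)$. Conversely, given a cover for $x$, Player 0 picks $Y$ with $x(Y)=x$. He goes through the sets of the cover and announces each element of $Y$ once. ∎

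*Proof of Theorem 12.* For item 1, take the largest $t$ with $M\le a$. Then $M>a/2$, because $M$ at most doubles when $t$ increases by one. Circuit satisfiability is the case $s=\kappa=1$ in which $S_1(x)$ is $[h]$ or $\emptyset$. With $h=\lfloor M/2\rfloor$, Lemma 13 handles $M-O(\log M)$ inputs. Trying all values of the other inputs takes time $2^{a-M}(2-\varepsilon)^M\le2^a(1-\varepsilon/2)^{a/2}$, up to a polynomial factor.

For item 2, let $h=\lfloor2M/3\rfloor$ and $a'=\lfloor\log_2\binom Mh\rfloor\le2h$. Then $2^{a'+h}\ge3^M/M^{O(1)}$. Trying all values of $2h-a'$ inputs takes time $2^{2h-a'}(3-\varepsilon)^M$, which is at most $8^h(1-\varepsilon/3)^M$ up to a polynomial factor. ∎

## 5 Membership Results

**Theorem 14.** *For reachability, safety and co-Büchi objectives, the SPS problem can be solved in nondeterministic time $2^tn^{O(1)}$. For an ω-regular language $L$, the problem for $L$-games is*

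1. *in NEXPTIME;*
2. *in EXPTIME if $L$ is recurrent;*
3. *in NP if $L$ is local;*
4. *in P if membership in $L$ is determined by the first two letters.*

In item 4, the extended payoff is determined by the first move, so the problem is solved by inspecting the successors of $v_0$. We turn to the other claims.

### 5.1 Nondeterministic Time

**Lemma 15.** *The set $Z_P$ can be computed in time $2^tn^{O(1)}$ in a co-Büchi game, and in the extended arena of a reachability or safety game.*

*Proof.* First tabulate $\partial P$, in time $2^tt^{O(1)}$.

For reachability and safety, the stored extended payoff changes monotonically. It divides the extended arena into $2^{t+1}$ layers of $|V|$ vertices, which we process from last to first. When we reach a layer, we know who wins after each edge leaving it. The plays that stay in it all have the same extended payoff. The layer is therefore solved by one reachability or safety game.

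For co-Büchi objectives, let $B_i$ be the set that $\Omega_i$ allows to be visited only finitely often. For a payoff $q$, let $S_q=V\setminus\bigcup_{i:q_i=1}B_i$. Since $\partial P$ is downward closed, a play violates $\Omega_P$ if and only if it visits $B_0$ infinitely often and eventually stays in $S_q$ for some $q\notin\partial P$.

Start with $H=V$. For each $q\notin\partial P$, compute the set $X_q$ of vertices from which Player 1, in the subarena $H$, can stay in $S_q$ forever while visiting $B_0$ infinitely often. This is a Büchi game. If some $X_q$ is nonempty, remove Player 1's attractor of $X_q$ from $H$ and repeat. There are at most $|V|+1$ rounds. Player 1 wins from every removed vertex, and he has no move leaving $H$.

At the end, for each $q\notin\partial P$ and from every vertex of $H$, Player 0 can stay in $H$ and force either a visit outside $S_q$ or finitely many visits to $B_0$. He uses these strategies in cyclic order, passing to the next one after each visit outside the current $S_q$. If he switches finitely often, the play is won. Otherwise it leaves every such $S_q$ infinitely often. In both cases it satisfies $\Omega_P$, so $Z_P=H$. ∎

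*Proof of the first claim and of item 1.* Guess $P$ and compute $Z_P$. Then guess a tree of witnesses as in Lemma 4 and check the conditions of Lemma 3. The tree has fewer than $2^{t+1}$ pieces.

For co-Büchi objectives, each piece has polynomial length. This also holds for reachability and safety, since a path meets at most $t+2$ layers and a closed walk stays in one layer. With Lemma 15, the total time is $2^tn^{O(1)}$.

For a general $L$, we work in the extended arena and compute $Z_P$ by Theorem 1. This takes time $t^{O(t)}n^{O(1)}$. ∎

### 5.2 Bounding the Number of Witnesses

**Lemma 16.** *Let $L$ be recurrent. If an $L$-game has a feasible set, it has one of polynomial size.*

*Proof.* Take $\ell$ as in Definition 5. Store in the arena the first $\ell$ vertices of the history and its length modulo $\ell$. The resulting game is prefix-independent, and its set $V'$ of vertices has polynomial size.

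Let $P$ be a feasible set of minimum size, and suppose that $|P|>|V'|$. Then two witnesses $\rho_p$ and $\rho_{p'}$ visit a common vertex $v$ infinitely often. In particular, they have the same first $\ell$ vertices.

Choose a closed walk at $v$ along $\rho_p$ that is long enough to contain a correctly aligned word of each set $J$ required by each objective that $\rho_p$ satisfies. Do the same for $\rho_{p'}$. Let $\rho^*$ follow $\rho_p$ up to an occurrence of $v$ after it has separated from all other witnesses, and then alternate between the two walks. Both walks have length divisible by $\ell$. So $\rho^*$ is won, and its payoff $p^*$ is at least $p$ and at least $p'$.

Put $P'=(P\setminus\{p,p'\})\cup\{p^*\}$. Then $\partial P\subseteq\partial P'$, so $Z_P\subseteq Z_{P'}$. Use $\rho^*$ as the witness of $p^*$ and keep the witnesses of the other elements. By Lemma 3, $P'$ is feasible, contradicting the minimality of $P$. ∎

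*Proof of items 2 and 3.* If $L$ is recurrent, there are only exponentially many sets $P$ of the size given by Lemma 16. Proposition 9, applied to the extended arena, tests each of them in exponential time.

Let $L$ be local. In addition to the information used in Lemma 16, store a bounded number of the most recent vertices. Each objective becomes a conjunction of a bounded number of Büchi objectives. A further bounded counter turns $\Omega_0$ into a single Büchi objective with set $B_0$. The arena still has polynomial size.

The payoff of a play is now a monotone function of the set $X$ of vertices that it visits infinitely often. The play violates $\Omega_P$ if and only if $X$ avoids $B_0$ and its payoff lies outside $\partial P$. The family of these sets $X$ is closed under union. In a Muller game in which the opponent's winning sets are closed under union, Player 0 has a positional strategy that wins from his whole winning region [24].

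We guess a set $P$ of polynomial size, witnesses as in Lemma 4, a set $Z$ containing $v_0$ and the witnesses, and a positional strategy on $Z$. We check that no move allowed by the strategy leaves $Z$. We then restrict the graph to these moves and delete $B_0$. We check that every strongly connected component containing a cycle has its payoff in $\partial P$. By monotonicity, these checks certify $Z\subseteq Z_P$, and they succeed for $Z=Z_P$ with a winning positional strategy. Checking the remaining conditions of Lemma 3 takes polynomial time. ∎

## 6 Hardness Results

**Theorem 17.** *Let $L$ be ω-regular. The SPS problem for $L$-games is*

1. *NP-hard if membership in $L$ is not determined by the first two letters;*
2. *EXPTIME-hard if $L$ is not local;*
3. *NEXPTIME-hard if $L$ is not recurrent.*

*In the last case, it cannot be solved in nondeterministic time $f(t)\,n^{O(1)}$ for any $f(t)=2^t/t^{\omega(1)}$.*

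The time lower bound applies to reachability, safety and co-Büchi objectives. It therefore also applies to Boolean Büchi, parity, Muller, Streett and Rabin objectives.

When using a pattern, we colour vertices with blocks. Replacing each vertex by a path of $\pi$ vertices turns this into an ordinary colouring.

### 6.1 NP-Hardness

We adapt the reduction from Set Cover in [6]. There are ultimately periodic words $y_0\notin L$ and $y_1\in L$ with the same first two letters.

Given a universe $[h]$, a family of subsets and a bound $\kappa$, let $t=h+1$. Player 1 moves from $v_0$ either to a vertex for an element $j$ or to one of $\kappa$ vertices of Player 0. At the latter vertices, Player 0 chooses a set $S$ of the family.

All objectives read the two common letters on these two levels. The play then enters a path ending in a cycle, on which each objective reads the rest of $y_0$ or of $y_1$. We give element $j$ the extended payoff $(0,(\mathbf 1_j,0))$ and set $S$ the extended payoff $(1,(\mathbf 1_S,1))$, where $\mathbf 1$ denotes a characteristic vector. A strategy is a solution if and only if the chosen sets cover $[h]$. This proves item 1.

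### 6.2 EXPTIME-Hardness from a Register Pattern

Consider an alternating machine working on a given number of binary cells. It is EXPTIME-hard to decide whether its existential player can avoid the rejecting state forever [9]. We may assume that every non-rejecting configuration has a successor.

**The simulation.** The arena stores the state and the head position, but not the tape. Play proceeds in *rounds*, each of which visits all cells in order. At each cell, Player 0 *claims* its current content, and a new content is then written. There are two kinds of rounds.

- A *reset* round writes the initial tape and restores the initial state and head position.
- An *ordinary* round writes back the claimed contents, except under the head. There, the owner of the state chooses a transition enabled by the claim. Player 0 owns the existential states and Player 1 the universal ones. The transition gives the new content, as well as the state and head position for the next round.

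The first round is a reset, and Player 1 chooses the kind of each later round. The rejecting state leads to a sink.

**Objectives.** All objectives read $x$ at $v_0$. Each cell has two objectives. On entering the simulation they read $a_0$ and $a_1$ respectively, which represents the content 0. When the cell is visited with claim $c$ and new content $d$, the first reads $b_ca_d$ and the second reads $b_{1-c}a_{1-d}$. On the rejecting sink they read $z_1$. Everywhere else in the simulation they read $e$, which happens at least once before each visit.

A true claim completes two segments of types $(0,0)$ and $(1,1)$. A false claim completes a segment of type $(0,1)$ in one of the two objectives. Hence a play of the simulation satisfies no cell objective if and only if it avoids the rejecting sink and contains finitely many false claims.

If the existential player wins, Player 0 achieves this by never lying and by restarting his winning strategy at each reset. Otherwise, Player 1 follows the universal player's winning strategy and resets after each round containing a false claim. He thereby obtains either rejection or infinitely many false claims.

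Finally, we add one more objective $\Omega_t$. Both $\Omega_0$ and $\Omega_t$ read $z_0$ throughout the simulation. At $v_0$, Player 1 may avoid the simulation by moving to an extra sink. There, $\Omega_0$ and $\Omega_t$ read $z_1$, and the cell objectives read $z_0$.

This extra play is the only won play, and it strictly dominates only the zero payoff. So a solution exists if and only if Player 0 can force the zero payoff in the simulation. A register pattern thus makes the problem EXPTIME-hard.

### 6.3 NEXPTIME-Hardness with Few Objectives

**Proposition 18.** *Let $L$ have a memory pattern or a co-Büchi pattern, and let $\mathcal A$ be a nondeterministic multitape Turing machine. Given $k$ and a word $w$ with $|w|\le k$, one can build in time polynomial in $k$ an $L$-game with $k\le t\le k+O(\log k)$ that has a solution if and only if $\mathcal A$ accepts $w$ in fewer than $2^k$ steps.*

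We first express the computation by clauses that each live on one edge of the hypercube. We then encode literals and clauses as payoffs, and finally build the arena.

**Edge systems.** An *edge system* of dimension $k$ has a set $\mathcal N$ of *names*, and a Boolean variable $X_{y,g}$ for each $y\in\{0,1\}^k$ and $g\in\mathcal N$. The *literal* $(y,g,s)$ states that $X_{y,g}=s$.

The system is given by a list of *templates*. A template consists of a direction $i\in[k]$ and one to three triples $(b,g,s)\in\{0,1\}\times\mathcal N\times\{0,1\}$. For every $y$ with $y_i=0$, it imposes the clause formed by the literals $(y+b\mathbf 1_i,g,s)$.

**Lemma 19.** *One can build in time polynomial in $k$ an edge system of dimension $k$ that is satisfiable if and only if $\mathcal A$ accepts $w$ in fewer than $2^k$ steps.*

*Proof.* It suffices to ask for a labelling $\lambda$ of the hypercube by strings of polynomial length, subject to conditions $C_i(y,\lambda(y),\lambda(y+\mathbf 1_i))$ for $y_i=0$, where the $C_i$ are circuits of polynomial size. Indeed, we can introduce a name for each bit of a label, each coordinate of $y$, and each gate of each $C_i$. Templates with one triple fix the coordinates and the outputs. Templates with at most three triples describe the gates.

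Order the hypercube by the reflected Gray code. Consecutive vertices are adjacent, and the position of a vertex is computable in polynomial time. The circuits can therefore check polynomial-time conditions on single labels and on labels at consecutive positions.

Let the accepting state loop. The label at position $\tau$ contains a *record* of step $\tau$ of a run: the time $\tau$, the state, the head positions, the symbols read and the transition taken. We check that the first record is initial, that the last is accepting, and that consecutive records agree with the transitions.

To verify the symbols read, the labels also contain, for each tape, a second list of the records. This list is sorted by head position on that tape and then by time. We check that it is sorted. We also check that each record reads the symbol written by its predecessor if they have the same head position, and the initial content of the cell otherwise.

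It remains to check that each second list is a permutation of the first. By Beneš's theorem [2], every permutation of $\{0,1\}^k$ is a product of $2k-1$ permutations, each of which only swaps the ends of some edges in one direction. The successive directions are $1,\dots,k,\dots,1$. The labels store all the intermediate lists. For each stage and each edge in its direction, we check that the two records are either kept or swapped. ∎

For each $b$ and $g$, add the template with direction 1 and triples $(b,g,0)$ and $(b,g,1)$. Let $K=2^k|\mathcal N|$ be the number of variables. A set of at most $K$ literals that meets every clause now contains exactly one literal per variable. So the system is satisfiable if and only if such a set exists.

**Payoffs.** Let $\|y\|=\sum_{j=1}^k(k+j)y_j$. The *tag* of the literal $(y,g,s)$ is $(\|y\|,g,s)$. There are $R=k^{O(1)}$ possible tags. We encode them by a map $\gamma$ into $\{0,1\}^{O(\log k)}$ such that
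$$\gamma(\theta)\ge\gamma(\theta_1)\wedge\gamma(\theta_2)\wedge\gamma(\theta_3)\quad\Longrightarrow\quad\theta\in\{\theta_1,\theta_2,\theta_3\}.\tag{4}$$

To build $\gamma$, let $r=\lceil\log_2R\rceil$. Greedily choose $R$ words of length $r$ over 64 letters, any two of which agree in fewer than $r/3$ positions. Each chosen word excludes at most $2^r64^{2r/3}=64^r/2^r$ words, so the process succeeds, in time polynomial in $R$. Write each letter as a string of 64 bits with a single zero. If $\theta$ differs from the three other tags, then in some position its letter differs from all three of theirs. This proves (4).

Let $t=k+64r+1$. A literal $(y,g,s)$ with tag $\theta$ gets the payoff
$$(y,\ \gamma(\theta),\ 1).$$
The clause imposed by a template at $y$ gets the payoff
$$\Big(y,\ \bigwedge_\theta\gamma(\theta),\ 0\Big),$$
where $\theta$ ranges over the tags of its literals.

**Lemma 20.** *The payoff of a literal is strictly larger than the payoff of a clause if and only if the literal belongs to the clause.*

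*Proof.* If the literal belongs to the clause, the inequality is clear. Conversely, let the clause come from a template with direction $i$ at $y$, and suppose that $(y',g,s)$ has a larger payoff. Then $y'\ge y$. By (4), the template has a triple $(b,g,s)$ with $\|y'\|-\|y\|=b(k+i)$. The weights $k+j$ are distinct and lie in $(k,2k]$, so a sum of two or more of them exceeds $2k$. Hence $y'=y+b\mathbf 1_i$. ∎

**The arena.** A *generator* is an acyclic graph with a source followed by layers $0,\dots,t$, whose vertices carry bits. Each path from the source to the last layer spells an extended payoff.

The vectors $(1,p)$, for $p$ the payoff of a literal, are exactly those spelled by a generator of polynomial size. It first chooses $(g,s)$. It then chooses the bits of $y$ while recording the partial sums of $\|y\|$. The remaining bits are determined. Likewise, the vectors $(0,q)$, for $q$ the payoff of a clause, have a generator of polynomial size, which first chooses a template.

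At $v_0$, Player 1 chooses between two parts.

- The *clause part* is the generator of clauses. Player 1 owns all its vertices.
- In the *literal part*, Player 1 makes $k$ binary choices and one choice among $|\mathcal N|$, with the branches merging after each choice. This gives exactly $K$ paths to the source of the generator of literals. Player 0 owns all vertices of this generator.

All objectives read the block $x$ at $v_0$. The rest of the colouring depends on the pattern.

With a memory pattern, the last layer of each generator leads to a sink. Objective $\Omega_i$ reads $e$ before layer $i$, reads $a_b$ at a vertex of layer $i$ carrying $b$, and reads $z$ afterwards. The extended payoff of a play is the vector it spells.

With a co-Büchi pattern, the last layer of each generator leads back to its source. Objective $\Omega_i$ reads $a_b$ at a vertex of layer $i$ carrying $b$, and $a_1$ elsewhere. The extended payoff of a play is the componentwise minimum of the vectors that it spells infinitely often.

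In both cases the following hold.

- Every play of the clause part is lost, and its payoff is at most that of some clause. Whatever the strategy of Player 0, the payoff of every clause is realized by a consistent play.
- Every strategy has exactly $K$ consistent plays in the literal part. Each is won, and its payoff is at most that of some literal. Player 0 can give them the payoffs of any $K$ literals he likes.

*Proof of Proposition 18.* Suppose that $K$ literals meet every clause. Player 0 realizes their payoffs. By Lemma 20, every lost play is then strictly dominated, so his strategy is a solution.

Conversely, take a solution. For each of its $K$ plays in the literal part, choose a literal whose payoff is at least that of the play. The payoff of any clause is at most some maximal payoff of a consistent play. That play is won, so it lies in the literal part. The payoff of the clause is thus at most that of a chosen literal, and the last coordinate makes the inequality strict. By Lemma 20, the chosen literals meet every clause. Lemma 19 completes the proof. ∎

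*Proof of Theorem 17.* Item 1 was proved in Section 6.1. If $L$ is not recurrent, Lemma 7 gives a memory pattern or a co-Büchi pattern, and Proposition 18 gives NEXPTIME-hardness. If $L$ is not local, it has one of these two patterns or a register pattern, so item 2 follows with Section 6.2.

For the last claim, the nondeterministic time hierarchy theorem [23] provides a language that is accepted in time $O(2^k)$ on inputs of length $k$, but not in time $O(2^k/k)$. Proposition 18 reduces it to games of size $k^{O(1)}$ with $k\le t\le k+O(\log k)$. An algorithm running in nondeterministic time $2^tt^{-\omega(1)}n^{O(1)}$ would accept this language in time $2^kk^{-\omega(1)}$, a contradiction. ∎

## 7 Conclusion

We have determined the complexity class of the SPS problem for every ω-regular kind of objective. For reachability, safety and co-Büchi objectives, we have also determined its nondeterministic running time up to a polynomial factor, with no complexity assumption. Finally, restricting the search to irredundant sets of payoffs gave a deterministic algorithm running in time $(3+o(1))^Mn^{O(1)}$.

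Two quantitative questions remain. The first is the best base for deterministic algorithms, where Theorem 12 rules out values below 3 only under a hardness assumption on Batch Set Cover. The second is the exact nondeterministic time for parity objectives, where our lower bound is $2^t$ and the cost of computing $Z_P$ depends on the number of priorities.

## References

1. M. Basavaraju, P. Heggernes, P. van 't Hof, R. Saei, Y. Villanger. Maximal induced matchings in triangle-free graphs. *J. Graph Theory*, 2016.
2. V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.
3. S. Berkowitz. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto, 1982.
4. A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Fourier meets Möbius: fast subset convolution. STOC 2007.
5. T. Brihaye, V. Bruyère, G. Reghem. Stackelberg-Pareto synthesis with quantitative reachability objectives. arXiv:2308.09443.
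6. V. Bruyère, B. Fievet, J.-F. Raskin, C. Tamines. Stackelberg-Pareto synthesis. *ACM Trans. Comput. Log.* 25(2), 2024. arXiv:2203.01285.
7. V. Bruyère, J.-F. Raskin, C. Tamines. Stackelberg-Pareto synthesis. CONCUR 2021.
8. V. Bruyère, J.-F. Raskin, C. Tamines. Pareto-rational verification. CONCUR 2022. arXiv:2202.13485.
9. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
10. L. Chen, Y. Mao, G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587.
11. R. Condurache, E. Filiot, R. Gentilini, J.-F. Raskin. The complexity of rational synthesis. ICALP 2016.
12. D. Fisman, O. Kupferman, Y. Lustig. Rational synthesis. TACAS 2010.
13. Y. Gurevich, S. Shelah. Nearly linear time. Logic at Botik, 1989.
14. L. Ilinca, J. Kahn. Counting maximal antichains and independent sets. *Order* 30, 2013. arXiv:1202.4427.
15. W. Kautz, R. Singleton. Nonrandom binary superimposed codes. *IEEE Trans. Inf. Theory* 10, 1964.
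16. T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for k-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.
17. L. Landweber. Decision problems for ω-automata. *Math. Systems Theory* 3, 1969.
18. D. Lind, B. Marcus. *An Introduction to Symbolic Dynamics and Coding*. Cambridge University Press, 1995.
19. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
20. OpenAI. The exponential time hypothesis is false. Preprint, October 2026.
21. D. Perrin, J.-É. Pin. *Infinite Words*. Elsevier, 2004.
22. A. Polishchuk, D. Spielman. Nearly-linear size holographic proofs. STOC 1994.
23. J. Seiferas, M. Fischer, A. Meyer. Separating nondeterministic time complexity classes. *J. ACM* 25, 1978.
24. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci.* 200, 1998.
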